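\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\be}{\bar\eta}

\begin{document}

\begin{center}
{\Large Quantum Superspace and Bloch Electrons with Spin:\\
Selection Rule and Anomaly-Free Super Curtright-Zachos Algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The super Curtright-Zachos (CZ) algebra so far realized in Bloch electron systems has an
anomalous Virasoro bracket and operator-valued structure constants, and its $N=1$ and $N=2$
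forms need different $\ast$-brackets. We determine when these defects can be removed.
We prove that, in any associative algebra, the CZ algebra admits nondegenerate primary fields
only of conformal weights $0$, $1$ and $2$. This excludes a linear anomaly-free $N=1$ algebra,
and for $N=2$ it leaves only the topological twist. We construct the twisted $N=2$ algebra from
magnetic translations and spin matrices. It contains the unmodified CZ algebra and closes with
numerical structure constants under one $\ast$-bracket. The construction extends to any number
$M$ of spins, where it deforms the superalgebra $W(1|M)$. Conversely, every representation with
invertible $L_0$ is built from magnetic translations and spins. We also give an exact
correspondence with the $GL_q(1,1)$ superspace and classify the cyclic matrix representations.
\end{abstract}

\begin{description}
\item[Keywords:] Curtright-Zachos algebra, super Virasoro algebra, quantum superspace,
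magnetic translation, topological twist, tight binding model
\item[MSC:] 17B68, 17B61, 81R50, 81R60
\end{description}

%=====================================================================
\section{Introduction}

\subsection{Background}

Two translations of an electron in a uniform magnetic field commute only up to a phase, which
measures the enclosed flux~\cite{Zak}. These magnetic translations (MT) span the sine algebra of
Fairlie, Fletcher and Zachos~\cite{FFZ}. The same exchange rule defines the quantum plane, whose
covariant derivatives are $q$-difference operators~\cite{WZ}. Algebras of $q$-difference
operators can therefore act on Bloch electrons~\cite{AS2}. Since the electron spin supplies a
Grassmann variable and its derivative, one expects such algebras to have supersymmetric
extensions.

\subsection{CZ algebras}

The basic example is the deformed Virasoro algebra of Curtright and Zachos~\cite{CZ},
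\beq
q^{m-n}L_nL_m-q^{n-m}L_mL_n=[n-m]L_{n+m}\,,\qquad [x]=\frac{q^x-q^{-x}}{q-q^{-1}}\,.
\label{CZ}
\eeq
Its simplest supersymmetric extensions go back to the oscillator construction of~\cite{CKL}.
In the forms studied in~\cite{Man,MZ,AM} they have one family of mutually anticommuting odd
generators, so the supercharges do not generate $L_n$.

Three extensions in which they do, called Types 1--3, were found on the $GL_q(1,1)$ quantum
superspace (QSS)~\cite{AKS,Sato97}. Each of them either adds an anomalous term to \eqref{CZ} or
has a nonlinear bracket between $L_n$ and the supercharge. Aizawa, Kobayashi and Sato asked
whether a linear super CZ algebra is possible, and suggested looking at $N=2$
\cite[Sect.~7]{AKS}. The free-field deformations~\cite{CP,BGL} and the quantum $N=2$ algebra
of~\cite{AHKS} are of a different kind: the former carry a second mode index, and the latter has
relations of up to fourth order.

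Sato~\cite{Sato24a,Sato24b} realized Type 3 in the basis of magnetic translations and spin
matrices (MSB), using an operator mixing hypothesis, and organized it by a $\Z_2$-graded
$\ast$-bracket. Several problems were left open in~\cite{Sato24b}. The $N=2$ algebra needs a
bracket different from the $N=1$ one, the relation between weight and $\Z_2$-degree is unclear,
and Types 1 and 2 have no MSB form.

\subsection{Focus}

We improve the construction of~\cite{Sato24b} in three respects.
\begin{enumerate}
\item \emph{Selection rule} (Theorem~\ref{th:sel}). A nondegenerate primary field of \eqref{CZ}
has conformal weight $0$, $1$ or $2$. No realization is assumed, the structure constants are
arbitrary, and the exponent of $q$ in the commutator may be any affine function of the modes.
For such commutators the question of~\cite{AKS} has a negative answer at $N=1$.
\item \emph{Existence} (Theorem~\ref{th:ex}). At $N=2$ the answer is positive. We give an
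algebra without anomaly and with numerical structure constants, all of whose relations use the
$N=1$ bracket of~\cite{Sato24b}. It is the first member of an infinite series.
\item \emph{Uniqueness of the realization} (Theorem~\ref{th:conv}). When $L_0$ is invertible,
the abstract relations force the MSB form.
\end{enumerate}
It is known that associativity imposes quadratic constraints on CZ-type
generators~\cite{Poly,AS,Sato97}. Our proofs of Theorems~\ref{th:sel} and~\ref{th:conv} consist
in solving constraints of this kind.

Section~\ref{sec:MT} fixes the notation. Section~\ref{sec:QSS} recalls the known superalgebras
and maps QSS exactly to MSB. Section~\ref{sec:sel} proves the selection rule.
Section~\ref{sec:star} applies it to $N=1$ and $N=2$ and constructs the new algebras.
Section~\ref{sec:TBM} treats their representations, including those on the tight binding model
(TBM). Section~\ref{sec:end} lists what remains open.

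%=====================================================================
\section{Magnetic Translation (MT) and $CZ$ Algebras}\label{sec:MT}

Throughout the paper
\beq
p=q^2\neq1\,,\qquad c=q-q^{-1}\,.
\eeq
Let $z$ and $K$ be invertible operators with $Kz=q^{-1}zK$, for example $K=q^{-z\partial_z}$.
The MT operators are
\beq
T_n^{(k)}=c^{-1}q^{-kn/2}z^nK^k\,,\qquad
T_n^{(k)}T_m^{(l)}=c^{-1}q^{(nl-mk)/2}\,T_{n+m}^{(k+l)}\,.
\eeq
With the scaling operator $S=K^2$, the CZ generators of~\cite{AS2} read
\beq
\ell_n=q^nT_n^{(2)}-T_n^{(0)}=z^n\,\frac{S-1}{c}\,,\qquad Sz=p^{-1}zS\,. \label{ell}
\eeq
Moving $S$ to the right gives
\beq
z^m\ell_n=\ell_{n+m}\,,\qquad
q^m\ell_nz^m=q^{-m}\ell_{n+m}-[m]z^{n+m}\,,\qquad
\ell_n\ell_m=\ell_{n+m}\,\frac{p^{-m}S-1}{c}\,. \label{basic}
\eeq
The last formula shows that $\ell_n$ satisfies \eqref{CZ}.

Let $X_n$ and $Y_m$ have weights $k$ and $l$ and parities $|X|$ and $|Y|$. We use the $N=1$
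$\ast$-bracket of~\cite{Sato24b}:
\beq
(X_nY_m)_\ast=q^{(mk-nl)/2}X_nY_m\,,\qquad
[X_n,Y_m]_\ast=(X_nY_m)_\ast-(-1)^{|X||Y|}(Y_mX_n)_\ast\,. \label{star}
\eeq
We write $\{\,,\}_\ast$ when both entries are odd. The left side of \eqref{CZ} is the case
$k=l=2$.

For any solution of \eqref{CZ} we put $E_n=cL_n$ and $S=1+cL_0$. Then \eqref{CZ} and its
$m=0$ case become
\beq
p^m(E_nE_m+E_{n+m})=p^n(E_mE_n+E_{n+m})\,,\qquad SE_n=p^{-n}E_nS\,. \label{CZE}
\eeq

%=====================================================================
\section{Supersymmetry and Quantum Superspace}\label{sec:QSS}

\subsection{Super CZ algebras in QSS}

The $GL_q(1,1)$ calculus used in~\cite{AKS,Sato97} is
\begin{align}
&\theta^2=\partial_\theta^2=0\,,\quad x\theta=q\theta x\,,\quad
x\partial_\theta=q\partial_\theta x\,,\quad \theta\partial_x=q\partial_x\theta\,,\quad
\partial_\theta\partial_x=q\partial_x\partial_\theta\,,\nonumber\\
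&\partial_xx=1+q^{-2}x\partial_x\,,\qquad
\partial_\theta\theta+\theta\partial_\theta=\mu:=1+(q^{-2}-1)x\partial_x\,. \label{QSS}
\end{align}
As in those papers we adjoin $x^{-1}$ and $\mu^{\pm1/2}$, where $\mu^{1/2}$ commutes with
$\theta$ and $\partial_\theta$ and $\mu^{1/2}x=q^{-1}x\mu^{1/2}$. In all three types the
Virasoro generator is a combination of $B_n=-q^{-1}x^{n+1}\partial_x$ and
$F_n=x^n\theta\partial_\theta$.

Type 1 keeps \eqref{CZ}, but the bracket of $L_n$ with $G_r$ contains
$\mu^{-n}G_{n+r}\mu^{n+1}$. In Types 2 and 3 that bracket is linear, but
\beq
[L_n,L_m]_\ast=[n-m]L_{n+m}+a_{n,m}F_{n+m}\,,\qquad
a_{n,m}\propto q^{-n-m}[\tfrac{n-m}2][\tfrac n2][\tfrac m2]\,. \label{anom}
\eeq
In the $N=2$ form of Type 3 one has in addition
$[F_n,G_r^\pm]_\ast\propto(1+cL_0)G^\pm_{n+r}$, so the linear span of the generators is not
closed.

\subsection{QSS correspondence}

Let $\sigma_1$ and $\sigma_2$ be the spin lowering and raising matrices, so that
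$\sigma_1^2=\sigma_2^2=0$ and $\{\sigma_1,\sigma_2\}=1$. Consider the substitution
\beq
x\mapsto z\,,\quad \mu^{1/2}\mapsto K\,,\quad
\partial_x\mapsto z^{-1}\frac{1-S}{1-q^{-2}}\,,\quad
\theta\mapsto K\sigma_1\,,\quad\partial_\theta\mapsto K\sigma_2\,. \label{iso}
\eeq
The four exchange relations in \eqref{QSS} follow from $Kz^{\pm1}=q^{\mp1}z^{\pm1}K$. Both sides
of the relation for $\partial_xx$ go to $(1-q^{-2}S)/(1-q^{-2})$, and both sides of the last
relation go to $S$. Conversely, $\mu^{-1/2}\theta$ and $\mu^{-1/2}\partial_\theta$ commute with
$x$ and $\mu^{1/2}$ and obey the relations of $\sigma_1$ and $\sigma_2$. Hence \eqref{iso} is an
isomorphism from the QSS algebra onto the MSB algebra. The dressing by $K$ is the known device
for decoupling covariant $q$-oscillators~\cite{CKL2,Og}.

All three types thus have MSB forms, and no mixing hypothesis is needed. One has
$B_n\mapsto\ell_n$ and $F_n\mapsto z^nS\sigma_1\sigma_2$. For example, the Type 2 supercharge
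becomes
\beq
\mu^{-1/2}x^r(\partial_\theta-x\theta\partial_x)\mapsto q^r(z^r\sigma_2+q^2\ell_r\sigma_1)\,.
\eeq

%=====================================================================
\section{Selection Rule for CZ Primary Fields}\label{sec:sel}

In this section $q=e^h$ with $h$ a formal parameter. We put $R=\C[[h]]$ and $\F=\C((h))$, and
$\equiv$ means equality in $R$ modulo $h$. Let $\A$ be any unital associative $\F$-algebra, and
let $L_n\in\A$ satisfy \eqref{CZ}.

Let $X_r\in\A$, with $r$ running over a coset of $\Z$ in $\C$. We call $X$ a \emph{primary
field of conformal weight} $j+1$ if
\beq
L_nX_r=u(n,r)X_rL_n+\varphi(n,r)X_{n+r}\,,\qquad
u(n,r)=p^{\,wn-vr-\epsilon}\,,\qquad \varphi(n,r)\equiv jn-r\,, \label{prim}
\eeq
for some $v,w,\epsilon\in\C$ and $\varphi(n,r)\in R$. This includes every relation
$q^aL_nX_r-q^bX_rL_n=f(n,r)X_{n+r}$ with $a,b$ affine in $(n,r)$ and with the correct classical
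limit. The $\ast$-bracket for a field of weight $k$ is the case $v=1$, $\epsilon=0$, $w=k/2$.

We call $Y\in\A$ \emph{degenerate} if $YP(L_0)=0$ for some nonzero polynomial $P$ over $\F$.
Such an operator vanishes on all but finitely many eigenspaces of $L_0$.

\begin{thm}\label{th:sel}
If $j\notin\{-1,0,1\}$, every mode of a primary field of conformal weight $j+1$ is degenerate.
\end{thm}

\subsection{Associativity constraint}

The degenerate elements form a left ideal $\T$. By \eqref{CZE} and \eqref{prim}, moving $L_0$
through $L_n$, or through a mode of any primary field, replaces $L_0$ by a polynomial of degree
one in $L_0$. Hence $\T$ is also stable under right multiplication by these elements.

Suppose that one mode $X_r$ lies in $\T$. By \eqref{prim}, so does $X_s$ whenever
$j(s-r)\neq r$. As $j\neq0$, this omits at most one $s$. As $j\neq-1$, that $s$ is reached from
another value of $r$. It therefore suffices to derive a contradiction from the assumption that
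no mode is degenerate:
\beq
X_rP(L_0)=0\quad\Longrightarrow\quad P=0\,. \label{nondeg}
\eeq

Fix $D=n+m+r$ and write $U_m=X_{D-m}L_m$ and $u_n=u(n,r)$. Two applications of \eqref{prim} give
\[
L_nL_mX_r=u_nu_mX_rL_nL_m+u_m\varphi(n,r)U_m+p^{-vm}u_n\varphi(m,r)U_n
+\varphi(m,r)\varphi(n,m+r)X_D\,.
\]
We insert this into $(p^mL_nL_m-p^nL_mL_n)X_r=\kappa L_{n+m}X_r$, where $\kappa=(p^n-p^m)/c$, and
use \eqref{CZ} again in the cubic terms. The result is
\begin{multline}
\kappa u_nu_m(1-p^{vr+\epsilon})U_{n+m}+u_m\varphi(n,r)(p^m-p^{(1-v)n})U_m\\
-u_n\varphi(m,r)(p^n-p^{(1-v)m})U_n=\Phi X_D\,, \label{three}
\end{multline}
with $\Phi=\kappa\varphi(n+m,r)-p^m\varphi(m,r)\varphi(n,m+r)+p^n\varphi(n,r)\varphi(m,n+r)$.
Here
\[
\Phi\equiv(n-m)\bigl(j(n+m)-r\bigr)+m(jm-r)-n(jn-r)=0\,.
\]
So all coefficients of \eqref{three} remain in $R$ after division by $2h$. Modulo $h$, those of
$U_{n+m}$, $U_m$ and $U_n$ are then
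\beq
(m-n)(vr+\epsilon)\,,\qquad (jn-r)\bigl(m-(1-v)n\bigr)\,,\qquad
-(jm-r)\bigl(n-(1-v)m\bigr)\,. \label{lead}
\eeq

\subsection{Solving the constraint}

Below, ``large $r$'' refers to the real part of $r$.

\paragraph{Step 1: the commutator is a $\ast$-bracket.}
Take $m=0$ and $n\neq0$ in \eqref{three}. The total coefficient of $U_n$ is
$\equiv n((1-v)r-\epsilon)$, and that of $U_0$ is $\equiv-n(1-v)(jn-r)$.

Suppose $v\neq1$, and put $\epsilon'=\epsilon/(1-v)$. For large $r$ we can solve for $U_n$:
\[
X_rL_n=X_{r+n}\bigl(a_n(r)L_0+b_n(r)\bigr)\,,\qquad a_n(r)\equiv\frac{jn-r}{r-\epsilon'}\,.
\]
Multiply the $(n,m)=(1,-1)$ case of \eqref{CZ} on the left by $X_r$. By \eqref{nondeg} the
coefficient of $X_rL_0^2$ vanishes, which means $a_1(r)a_{-1}(r+1)=a_{-1}(r)a_1(r-1)$. Modulo $h$
this says
\[
0=(r-j)(r+1+j)(r-1-\epsilon')-(r+j)(r-1-j)(r+1-\epsilon')=2j(j+1)-2\epsilon'r
\]
for all large $r$. This is impossible, since $j(j+1)\neq0$. Hence $v=1$.

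The coefficient of $U_0$ in \eqref{three} now vanishes exactly. If $\epsilon\neq0$, then
$X_rL_n\in\F X_{r+n}$ for all $r$ and all $n\neq0$. The $(1,-1)$ case of \eqref{CZ} gives
$X_rL_0\in\F X_r$, contrary to \eqref{nondeg}. Hence $\epsilon=0$.

\paragraph{Step 2: $L_m$ acts on $X$ through $L_0$.}
Take $(n,m)=(1,-1)$, $(2,-2)$, $(2,-1)$, $(-2,1)$ at fixed $D$. These are four linear equations
for $U_1,U_{-1},U_2,U_{-2}$ in terms of $U_0$ and $X_D$. By \eqref{lead} their matrix modulo $h$
is
\beq
\begin{pmatrix}
D+j&D-j&0&0\\
0&0&2(D+2j)&2(D-2j)\\
-3(D-1)&D-1-2j&2(D-1+j)&0\\
-(D+1+2j)&3(D+1)&0&-2(D+1-j)
\end{pmatrix}.
\eeq
Put $\alpha=1+j$ and $\beta=2j(1-j)$. Expansion along the last two columns gives the determinant
\beq
4(D^2+\alpha D+\beta)(4D^2-4\alpha D+\beta)-(D\to-D)=48\,j(j^2-1)D\,. \label{det}
\eeq
For $D\neq0$ the system is therefore invertible over $R$. The three numbers \eqref{lead} now add
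up to zero, so the solution has the form $U_m=aU_0+bX_D$ with $a\equiv1$ and $b\in R$.

We rewrite this in terms of $E_m$ and $S$, and combine it with \eqref{prim}. For $|m|\le2$ and
large $r$,
\beq
X_rE_m=a_m(r)X_{r+m}\bigl(S-\zeta_m(r)\bigr)\,,\qquad
E_mX_r=u(m,r)a_m(r)X_{r+m}\bigl(S-\zeta'_m(r)\bigr)\,, \label{roots}
\eeq
where $a_m\equiv\zeta_m\equiv1$ and $\zeta'_m=\zeta_m-c\varphi/(ua_m)$. In particular
\beq
\zeta_1(r)/\zeta'_1(r)=1+2h(j-r)+O(h^2)\,. \label{ratio}
\eeq

\paragraph{Step 3: dependence on $r$.}
We evaluate $(E_nX_r)E_m=E_n(X_rE_m)$ by \eqref{roots}, using $u(n,r+m)=p^{-m}u(n,r)$. By
\eqref{nondeg} the two resulting polynomials in $S$ coincide:
\begin{align}
a_n(r)a_m(r+n)&=a_m(r)a_n(r+m)\,,\label{aa}\\
\bigl(S-\zeta_m(r+n)\bigr)\bigl(S-p^m\zeta'_n(r)\bigr)
&=\bigl(S-\zeta_m(r)\bigr)\bigl(S-\zeta'_n(r+m)\bigr)\,.\label{zz}
\end{align}
Take $n=m=1$. By \eqref{ratio}, $\zeta_1(r+1)\neq\zeta_1'(r+1)$ for large $r$. The roots must
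therefore match as $\zeta_1(r+1)=\zeta_1(r)$ and $\zeta_1'(r+1)=p\zeta_1'(r)$. One factor now
cancels from \eqref{zz} when $n=1$, and also when $m=1$. This leaves
\[
\zeta_m(r+1)=\zeta_m(r)\,,\qquad \zeta'_n(r+1)=p\,\zeta'_n(r)\,.
\]
We rescale the $X_r$ by units of $R$ so that $a_1(r)=1$ for large $r$. This preserves the form
\eqref{roots} and the values of $\zeta$ and $\zeta'$. By \eqref{aa} with $n=1$, $a_m(r)$ is then
a constant $g_m$. We arrive at
\beq
X_rE_m=X_{r+m}(g_mS-y_m)\,,\qquad E_mX_r=X_{r+m}(g'_mp^{-r}S-y'_m)\,,\qquad g'_m=p^{wm}g_m\,,
\eeq
where $y_m=g_m\zeta_m$ and $y'_m=g'_mp^{-r}\zeta'_m(r)$ are nonzero and independent of $r$.

\paragraph{Step 4: the CZ relation on both sides.}
Multiply \eqref{CZE} on the left by $X_r$. For $|n|,|m|,|n+m|\le2$ we find that
\beq
(g_mS-y_m)(g_nS-p^my_n)+p^m(g_{n+m}S-y_{n+m})\quad\text{is symmetric in }n,m\,. \label{sym}
\eeq
Multiplying on the right by $X_r$ gives the same condition for $(g',y')$, with $p^{-r}S$ in
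place of $S$.

The constant term of \eqref{sym} gives $y_{n+m}=y_ny_m$ for $n\neq m$. The pairs $(1,0)$,
$(1,-1)$, $(2,-1)$, $(-2,1)$ yield $y_n=y_1^n$. For $\gamma_n=g_n/y_n$ the linear term gives
\beq
(p^m-p^n)\gamma_{n+m}=(p^m-1)\gamma_m-(p^n-1)\gamma_n\,,
\eeq
a recurrence that also appears in~\cite{AKS}. The pairs $(1,-1)$, $(2,-1)$, $(-2,1)$ determine
$\gamma_{-1},\gamma_2,\gamma_{-2}$ from $\gamma_0$ and $\gamma_1$. Since $1$ and $p^{-n}$ are
solutions, $\gamma_n$ is a combination of them, and so is $\gamma'_n=g'_n/y'_n$.

On the other hand $\gamma'_n=\tau^n\gamma_n$ with $\tau=p^wy_1/y_1'$. Thus
\[
A\,\tau^n+B\,(\tau/p)^n=A'+B'p^{-n}\qquad(|n|\le2)\,,\qquad (A,B)\neq(0,0)\,.
\]
By Vandermonde's determinant, $\tau$, $\tau/p$, $1$ and $1/p$ cannot all be distinct. Hence
$\tau\in\{p^{-1},1,p\}$. But \eqref{ratio} gives
\[
\tau=\gamma'_1/\gamma_1=p^r\zeta_1/\zeta_1'(r)=1+2hj+O(h^2)\,.
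\]
So $j\in\{-1,0,1\}$. This contradiction proves Theorem~\ref{th:sel}.\qed

\subsection{Remarks on the hypotheses}

All three allowed values occur. For $j=0$ take $X_r=z^r$ and for $j=1$ take $X_r=\ell_r$, in both
cases with $L_n=\ell_n$; see \eqref{basic}. For $j=-1$, consider the CZ generators
$\ell'_n=z^n(g_nS-1)/c$ with $g_n=1-t+tp^{-n}$. They satisfy
\beq
\ell'_nz^r=p^{-r}g_n\,z^r\ell_n+c^{-1}(p^{-r}g_n-1)\,z^{n+r}\,. \label{ex}
\eeq
For $t=1$ this is \eqref{prim} with $j=-1$, where $L_n=\mathrm{diag}(\ell'_n,\ell_n)$ and $X_r$
has $z^r$ as its upper right entry. For general $t$ it gives $j=-t$, but with a factor
$p^{-r}g_n$ that is not a power of $q$. Some restriction on $u(n,r)$ is therefore necessary.

%=====================================================================
\section{Supersymmetric $\ast$-Bracket Formalism}\label{sec:star}

In the two corollaries below we keep the setting of Section~\ref{sec:sel} and assume that
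$S=1+cL_0$ is invertible. This is automatic for operators that are power series in $h$. We shall
use the implication
\beq
L_0\in\T\quad\Longrightarrow\quad L_n=0\ \text{ for all }n\,. \label{triv}
\eeq
Indeed, if $L_0\in\T$, then $S$ has a minimal polynomial $P$, and $P(0)\neq0$. We have
$L_nP(S)=0$ and $L_nP(p^{-n}S)=P(S)L_n=0$. These two polynomials are coprime for all but finitely
many $n$, so $L_n=0$ for large $|n|$. Then \eqref{CZ} gives \eqref{triv}.

\subsection{The $N=1$ case}

\begin{cor}\label{cor:1}
Let $G_r$ be a primary field of conformal weight $3/2$. Suppose that, for some $r$, $L_0$ is a
linear combination of $G_rG_{-r}$ and $G_{-r}G_r$. Then all $L_n$ and $G_r$ vanish.
\end{cor}

\begin{proof}
By Theorem~\ref{th:sel} with $j=\frac12$, all $G_r$ lie in $\T$. Hence $L_0\in\T$, and
\eqref{triv} applies. Then \eqref{prim} reads $\varphi(n,r)G_{n+r}=0$, so all $G_r$ vanish.
\end{proof}

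This covers the Neveu-Schwarz and Ramond sectors. Modifying the anticommutator does not help.
Suppose that $L_n$ and $G_r$ are power series in $h$ satisfying only \eqref{CZ} and \eqref{prim},
and that at $h=0$ they represent the centerless $N=1$ algebra. In $G_rP(L_0)=0$ we may normalize
$P$ to have coefficients in $R$ and to be nonzero at $h=0$. At $h=0$, the operator
$2L_0=\{G_r,G_{-r}\}$ then satisfies a polynomial equation. So $\mathrm{ad}\,L_0$ has finitely
many eigenvalues, $L_n=0$ for large $|n|$, and the classical representation is zero.

The alternative seen in Section~\ref{sec:QSS} is therefore unavoidable. Either the bracket of
$L_n$ with $G_r$ acquires extra terms, as in Type 1, or \eqref{CZ} is modified, as in Types 2
and 3.

\subsection{The $N=2$ case}

In the classical centerless $N=2$ algebra, $L_n+\lambda nJ_n$ is a Virasoro generator for every
$\lambda$. With respect to it the supercharges $G^\pm$ have conformal weights
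$\frac32\pm\lambda$, while $\{G_r^+,G^-_{-r}\}=L_0+rJ_0$ is unchanged. Any of these Virasoro
algebras might be the one that deforms to \eqref{CZ}.

\begin{cor}\label{cor:2}
Let $G^\pm_r$ be primary fields of conformal weights $\frac32\pm\lambda$, and let $J_0\in\A$.
Suppose that, for two values of $r$, a linear combination of $G_r^+G^-_{-r}$ and $G^-_{-r}G^+_r$
equals $\alpha_rL_0+\beta_rJ_0$ with $\alpha_r\equiv1$ and $\beta_r\equiv r$. If some $L_n$ is
nonzero, then $\lambda=\pm\frac12$.
\end{cor}

\begin{proof}
The numbers $\frac12\pm\lambda$ both lie in $\{-1,0,1\}$ only for $\lambda=\pm\frac12$.
Otherwise one supercharge lies in $\T$, and so do both products. The two relations can be solved
for $L_0$. Hence $L_0\in\T$, and \eqref{triv} applies.
\end{proof}

The values $\lambda=\pm\frac12$ are the topological twists~\cite{Wit,EY}, which are exchanged by
charge conjugation. We now realize $\lambda=\frac12$. For $n\in\Z$ define
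\begin{align}
L_n&=\bigl(q^nT_n^{(2)}-T_n^{(0)}\bigr)\otimes1\,,&
J_n&=c\,T_n^{(0)}\otimes\sigma_1\sigma_2\,,\nonumber\\
G^+_n&=\bigl(q^nT_n^{(1)}-T_n^{(-1)}\bigr)\otimes\sigma_1\,,&
G^-_n&=c\,T_n^{(1)}\otimes\sigma_2\,. \label{gen}
\end{align}
We assign weight 2 to $L_n$ and weight 1 to $G_n^\pm$, as in~\cite{Sato24b}, but weight 0 to
$J_n$. With the single bracket \eqref{star},
\begin{align}
&[L_n,L_m]_\ast=[n-m]L_{n+m}\,,&&[L_n,J_m]_\ast=-[m]J_{n+m}\,,\nonumber\\
&[L_n,G^+_m]_\ast=[n-m]G^+_{n+m}\,,&&[L_n,G^-_m]_\ast=-[m]G^-_{n+m}\,,\nonumber\\
&[J_n,G^+_m]_\ast=q^{-n}G^+_{n+m}\,,&&[J_n,G^-_m]_\ast=-G^-_{n+m}\,,\label{N2}\\
&\{G^+_n,G^-_m\}_\ast=q^{-m}L_{n+m}-[m]J_{n+m}\,,&&
\{G^\pm_n,G^\pm_m\}_\ast=[J_n,J_m]_\ast=0\,.\nonumber
\end{align}
These relations are verified in the next subsection.

At $q=1$, the generators $L_n-\frac n2J_n$, $J_n$ and $G_n^\pm$ satisfy the Ramond $N=2$ algebra.
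The generators $L_n-\frac{n+1}2J_n$, $J_n$ and $G^\pm_{r\mp1/2}$ satisfy the Neveu-Schwarz one.
By \eqref{iso}, the algebra \eqref{N2} also lives on QSS:
\beq
L_n=B_n\,,\qquad J_n=F_n\mu^{-1}\,,\qquad G_n^+=q^{n/2}B_n\mu^{-1}\theta\,,\qquad
G_n^-=q^{-n/2}x^n\partial_\theta\,.
\eeq
It is thus a linear super CZ algebra of the kind sought in~\cite{AKS}. Table~\ref{tab} compares
it with Type 3.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}\hline
\textbf{Property}&\textbf{Type 3, $N=2$}~\cite{Sato24b}&\textbf{Eq.~\eqref{N2}}\\\hline
$[L_n,L_m]_\ast$&anomalous, \eqref{anom}&CZ, \eqref{CZ}\\\hline
Current acting on $G^\pm$&contains the scaling operator&numerical coefficients\\\hline
Bracket of $G^+$ with $G^-$&separate phase rule&\eqref{star}\\\hline
Number of spins&one&extends to any $M$\\\hline
\end{tabular}
\caption{Two deformations of the $N=2$ super Virasoro algebra.}\label{tab}
\end{table}

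\subsection{The case of $M$ spins}

Let $\Lambda$ be the Grassmann algebra on $\eta_1,\dots,\eta_M$, and let
$\be_i=\partial/\partial\eta_i$. The operators $\eta_i$ and $\be_i$ obey the canonical
anticommutation relations. They are the Jordan-Wigner matrices of $M$ spins, and for $M=1$ they
are $\sigma_1$ and $\sigma_2$. For $f\in\Lambda$ and a derivation $\xi=\sum_if_i\be_i$ of
$\Lambda$, define
\beq
L_n(f)=\ell_n\,f\quad(\text{weight }2)\,,\qquad J_n(\xi)=z^n\,\xi\quad(\text{weight }0)\,.
\label{genM}
\eeq

\begin{thm}\label{th:ex}
Let $z$ be invertible, let $Sz=p^{-1}zS$, and let $z$ and $S$ commute with all $\eta_i$ and
$\be_i$. Then, for homogeneous arguments,
\begin{align}
[L_n(f),L_m(f')]_\ast&=[n-m]L_{n+m}(ff')\,,\nonumber\\
[L_n(f),J_m(\xi)]_\ast&=-[m]J_{n+m}(f\xi)-(-1)^{|f||\xi|}q^{-m}L_{n+m}(\xi(f))\,,\label{W}\\
[J_n(\xi),J_m(\xi')]_\ast&=J_{n+m}([\xi,\xi'])\,,\nonumber
\end{align}
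where $[\xi,\xi']$ is the supercommutator.
\end{thm}

\begin{proof}
The first line follows from \eqref{CZ} for $\ell_n$ and from $ff'=(-1)^{|f||f'|}f'f$. In the third
line all phases equal 1. By \eqref{basic}, the left side of the second line is
\[
\bigl(q^{-m}\ell_{n+m}-[m]z^{n+m}\bigr)f\xi-(-1)^{|f||\xi|}q^{-m}\ell_{n+m}\,\xi\circ f\,.
\]
The Leibniz rule $\xi\circ f=\xi(f)+(-1)^{|f||\xi|}f\xi$ cancels the term $\ell_{n+m}f\xi$ and
leaves the right side.
\end{proof}

For $S=q^{-2z\partial_z}$ we have $\ell_n\to-z^{n+1}\partial_z$ as $q\to1$. So \eqref{W} deforms
the superconformal algebra $W(1|M)$ of all vector fields on the $(1|M)$-dimensional
supercircle~\cite{KL}, with no additional generators.

It remains to pass to the weights used in \eqref{N2}. Let $X_n$ be a monomial generator of weight
$k$ and charge $\chi$, the charge being the number of $\eta$'s minus the number of $\be$'s. Put
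\beq
\tilde X_n=q^{\chi n/2}X_nK^{-\chi}\qquad\text{with weight }k-\chi\,. \label{shift}
\eeq
If $Y_m$ has charge $\chi'$, then $K^{-\chi}Y_m=q^{\chi m}Y_mK^{-\chi}$ gives
\beq
(\tilde X_n\tilde Y_m)_\ast=q^{(\chi+\chi')(n+m)/2}\,(X_nY_m)_\ast\,K^{-\chi-\chi'}\,.
\eeq
Charge is additive in \eqref{W}, so the shifted generators satisfy \eqref{W} with the same
structure constants. For $M=1$, the shifts of $L_n(1)$, $J_n(\eta\be)$, $L_n(\eta)$ and $J_n(\be)$
are the operators \eqref{gen}. This proves \eqref{N2}.

Since $k$ is even, the $\Z_2$-degree of every shifted generator is its weight modulo 2. In these
algebras weight and degree are thus aligned for all $M$, which addresses a point raised
in~\cite{Sato24b}.

%=====================================================================
\section{Super CZ Algebras in Electron Spin and TBM Systems}\label{sec:TBM}

\subsection{Reconstruction of MT and spin}

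We return to a complex number $q$ with $q^2\neq1$. Roots of unity are allowed.

\begin{thm}\label{th:conv}
Let $M\ge1$. Let $L_n(f)$ and $J_n(\xi)$ be elements of a unital associative algebra, linear in
$f$ and $\xi$, which satisfy \eqref{W} with weights $2$ and $0$. Suppose that $L_0=L_0(1)$ is
invertible, and put
\beq
z=L_1(1)L_0^{-1}\,,\qquad S=1+cL_0\,,\qquad \eta_i=L_0(\eta_i)L_0^{-1}\,,\qquad
\be_i=J_0(\be_i)\,. \label{rec}
\eeq
Then $\eta_i,\be_i$ obey the canonical anticommutation relations, $z$ and $S$ satisfy the
hypotheses of Theorem~\ref{th:ex}, and all generators are given by \eqref{genM}.
\end{thm}

\begin{proof}
Brackets of zero modes are ordinary supercommutators. They show that $L_0$ commutes with all zero
modes, and that the elements $\eta_i,\be_i$ of \eqref{rec} obey the canonical anticommutation
relations. We shall use the following fact, seen by decomposing $Y$ into blocks:
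\beq
P^2=P\,,\quad PY-YP=Y\quad\Longrightarrow\quad Y=PY(1-P)\,. \label{block}
\eeq

First let $M=1$. Write $L_n=L_n(1)$, $G_n=L_n(\eta)$, $Q_n=J_n(\be)$, $J_n=J_n(\eta\be)$ and
$e_m=q^{-m}[m]$. The relations \eqref{W} include $Q_m^2=0$ and
\begin{align}
&L_nQ_m=p^{-m}Q_mL_n-e_mQ_{n+m}\,,\qquad L_nJ_m=p^{-m}J_mL_n-e_mJ_{n+m}\,,\label{r1}\\
&G_nQ_m+p^{-m}Q_mG_n=p^{-m}L_{n+m}-e_mJ_{n+m}\,,\label{r2}\\
&J_mG_n=p^mG_nJ_m+G_{n+m}\,,\qquad Q_mJ_n=J_nQ_m+Q_{n+m}\,.\label{r3}
\end{align}
Let $W=p^{-1}L_{n+1}-e_1J_{n+1}$. Moving $G_n$ to the right in $G_nQ_1^2=0$ gives
\[
0=WQ_1-p^{-1}Q_1W=-e_1(1-p^{-1})J_{n+1}Q_1\,.
\]
So $J_bQ_1=0$ for all $b$. By \eqref{r1}, $0=L_nJ_bQ_1=-p^{-b}e_1J_bQ_{n+1}$. Hence
\beq
J_bQ_a=0\,,\qquad Q_aJ_b=Q_{a+b}\qquad\text{for all }a,b\,. \label{JQ}
\eeq
Multiply \eqref{r2} on the left by $J_b$. Using \eqref{r3} and \eqref{JQ} we get
\[
G_{n+b}Q_m=J_b\,(p^{-m}L_{n+m}-e_mJ_{n+m})\,.
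\]
The case $m=0$ is $J_bL_n=G_{n+b}Q_0$. The case $m=1$ then shows that $J_aJ_b$ depends only on
$a+b$.

In particular $J_0L_0=G_0Q_0$, so $J_0=\eta\be$ is idempotent. By \eqref{r3} and \eqref{block},
$G_n=J_0G_n(1-J_0)$. Since $J_n=G_nQ_0L_0^{-1}$, it follows that $J_0J_n=J_n$, and hence that
$G_0J_n=0$. Together with \eqref{r3} and \eqref{JQ} this gives
\beq
J_aJ_b=J_{a+b}\,,\qquad \eta J_n=J_n\be=0\,,\qquad G_n=J_n\eta L_0\,,\qquad Q_n=\be J_n\,.
\label{prod}
\eeq
Now put $z_n=J_n+\be J_n\eta$. From \eqref{prod},
\[
z_az_b=z_{a+b}\,,\qquad z_0=1\,,\qquad z_n\eta=J_n\eta=\eta z_n\,,\qquad
z_n\be=\be J_n=\be z_n\,.
\]
So $G_n=z_nL_0\eta$, $Q_n=z_n\be$ and $J_n=z_n\eta\be$. The $m=0$ case of \eqref{r2} gives
$L_n=z_nL_0$, whence $z_n=z^n$. Finally, \eqref{r1} gives $SJ_1=p^{-1}J_1S$, and therefore
$Sz=p^{-1}zS$. This settles $M=1$.

For general $M$ we apply this result to each index $i$. The element $z=L_1L_0^{-1}$ is the same
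for all $i$, so it commutes with all $\eta_i$ and $\be_i$. Moreover \eqref{genM} holds for
$L_n(1)$, $J_n(\be_i)$ and $J_n(\eta_i\be_i)$.

Any other monomial argument contains some $\eta_i$ but not $\be_i$. Let $Y$ be the difference
between the corresponding generator and the expression \eqref{genM}. By Theorem~\ref{th:ex} both
families satisfy \eqref{W}, in which brackets with $J_0(\xi)$ carry no phase. Hence
$[\eta_i\be_i,Y]=Y$. By induction on the number of $\eta$'s, also $\be_iY=\pm Y\be_i$. Then
\eqref{block} gives
\[
Y=\eta_i\be_iY\be_i\eta_i=\pm\eta_iY\be_i^{\,2}\eta_i=0\,.\qedhere
\]
\end{proof}

\subsection{Cyclic matrix representations}

Consider a finite-dimensional irreducible representation of \eqref{W} in which $L_0$ and $S$ are
invertible. Since $L_0^{-1}$ is a polynomial in $L_0$, Theorem~\ref{th:conv} shows that the
generators produce the same matrix algebra as $z,S,\eta_i,\be_i$. The space is therefore
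$V\otimes\Lambda$, with $V$ irreducible under $z$ and $S$.

Taking determinants in $Sz=p^{-1}zS$ shows that $p$ is a root of unity. Let $d$ be its order.
Then $z^d$ is a scalar on $V$, and $V$ is spanned by the $d$ translates of one eigenvector of $S$.
Thus
\beq
z=a\,\mathrm H\,,\quad S=s\,\mathrm C\,,\qquad
\mathrm H|k\rangle=|k+1\rangle\,,\quad \mathrm C|k\rangle=p^{-k}|k\rangle\qquad(k\in\Z/d\Z)\,,
\eeq
with $as\neq0$. Invertibility of $L_0$ means $s^d\neq1$. The generators are
\beq
L_n(f)=a^n\mathrm H^n\,\frac{s\,\mathrm C-1}{c}\otimes f\,,\qquad
J_n(\xi)=a^n\mathrm H^n\otimes\xi\,. \label{cyc}
\eeq
Conversely, $\mathrm H$ and $\mathrm C$ generate all $d\times d$ matrices, so each such
representation is irreducible. The matrices \eqref{cyc} thus exhaust the finite-dimensional
irreducible representations with invertible $L_0$ and $S$. They have dimension $2^Md$ and are
labelled by $(a^d,s^d)$. Here $\mathrm H$ and $\mathrm C$ are the Weyl matrices that represent
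magnetic translations of the TBM at rational flux~\cite{AS2}.

\subsection{Conserved supercharges}

Supercharges proportional to $\sigma_1$ or $\sigma_2$ flip the spin and do not commute with the
Zeeman term. Theorem~\ref{th:ex} allows any other Clifford pair that commutes with MT, and the
known supersymmetry of the Pauli Hamiltonian~\cite{AC,dCR} provides one. With
$\Pi=\pi_x+i\pi_y$ and electron mass $m_e$,
\beq
H=\frac{(\bm\sigma\cdot\bm\pi)^2}{2m_e}=\frac{1}{2m_e}\{\Pi\sigma_1,\Pi^\dagger\sigma_2\}\,,
\qquad \eta=\Pi\sigma_1\,(2m_eH)^{-1/2}\,,\qquad\be=\eta^\dagger\,,
\eeq
where $\eta$ is defined on $(\ker H)^\perp$. As $\Pi\sigma_1$ squares to zero, it commutes with
$H$. Hence $\eta^2=0$ and $\{\eta,\be\}=1$. Magnetic translations commute with $\Pi$ and
$\Pi^\dagger$, and so with $\eta$ and $\be$.

After the replacement $(\sigma_1,\sigma_2)\to(\eta,\be)$ in \eqref{gen}, the whole algebra
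\eqref{N2} therefore commutes with $H$ and acts on every level of positive energy. The same
argument applies on the lattice, with $H\propto\{\Pi\sigma_1,\Pi^\dagger\sigma_2\}$ and $\Pi$ any
linear combination of the covariant hopping operators.

%=====================================================================
\section{Conclusions and Outlook}\label{sec:end}

Section~\ref{sec:sel} traced the defects of the known super CZ algebras to the conformal weight
$3/2$. For commutators twisted by powers of $q$ as in \eqref{prim}, that weight is incompatible
with \eqref{CZ} in any realization. In Section~\ref{sec:star} the topological twist moved the two
supercharges to the allowed weights 2 and 1. The algebra then closes linearly under one
$\ast$-bracket, and it extends to any number of spins. Section~\ref{sec:TBM} showed that
magnetic translations and spins can be recovered from the relations alone.

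The following questions are not settled here.
\begin{enumerate}
\item Theorem~\ref{th:sel} concerns deformations that are power series in $\log q$. It says
nothing about algebras that exist only at special values of $q$.
\item Corollary~\ref{cor:2} fixes the twist, but we have not shown that the structure constants
in \eqref{N2} are the only possible ones.
\item We have not constructed central terms, a Hom-Jacobi identity or a coproduct for \eqref{W}.
\item The weight problems that~\cite{Sato24b} raises for the bosonic algebras $CZ^\pm$ and their
scaled extensions remain open. The shift \eqref{shift} may be useful there.
\end{enumerate}

\end{document}
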